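\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\lla}{\langle\langle}
\newcommand{\rr}{\rangle\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\mH}{\mathcal H}
\newcommand{\mC}{\mathcal C}
\newcommand{\mG}{\mathcal G}
\newcommand{\mF}{\mathcal F}
\newcommand{\mR}{\mathcal R}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal Hersch--Payne--Schiffer inequalities]{Optimal Hersch--Payne--Schiffer inequalities for differential forms}
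\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the product of a Steklov eigenvalue on $p$-forms and a Steklov eigenvalue on $(n-2-p)$-forms of a compact connected oriented $n$-manifold. For all indices and all $1\le p\le n-3$ we compute its supremum over the metrics with a prescribed restriction to the boundary. If $n\ne 2p+2$, the supremum always equals the Hersch--Payne--Schiffer type bound of Karpukhin. If $n=2p+2$, it is given by a new and stronger bound, which involves the signed curl spectrum of the boundary and the intersection form. The restriction on $p$ cannot be removed in any dimension. We also confirm Karpukhin's sharpness conjecture and disprove his rigidity conjecture.
\end{abstract}

\maketitle

\section{Introduction}

The Steklov eigenvalues of a compact Riemannian manifold $M$ with boundary are the numbers $\sigma$ for which some non-zero harmonic function satisfies $\partial_nu=\sigma u$ on $\partial M$. For a simply connected planar domain, Hersch, Payne and Schiffer~\cite{HPS} showed that the non-zero eigenvalues obey $\sigma_m\sigma_r\le\lambda_{m+r-1}$, where $\lambda_k$ are the non-zero Laplace eigenvalues of the boundary curve. Girouard and Polterovich~\cite{GP} proved that this is sharp for every $m=r$.

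In higher dimensions the conjugate of a harmonic function is a differential form. Yang and Yu~\cite{YY} used this to extend the inequality to the Dirichlet-to-Neumann operator of Raulot and Savo~\cite{RS}. Karpukhin~\cite{K} obtained a stronger inequality, valid in all degrees, for a self-adjoint version of the operator of Belishev and Sharafutdinov~\cite{BS}. He made two conjectures about it, and asked how large an eigenvalue on $p$-forms of a $(2p+2)$-manifold can be when the boundary metric is fixed. Later work on this operator includes comparisons with the boundary Laplacian that depend on the geometry of $M$~\cite{GKLP} and sharp estimates for warped products~\cite{Ch,LX}; see also the survey~\cite[Section 7]{CGGS}. To our knowledge, the inequality of~\cite{K} has remained the best bound for $p\ge1$ in terms of the boundary metric and the topology alone.

In the present paper we find the optimal bound of this kind, for every manifold and every boundary metric, in all degrees $1\le p\le n-3$.

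\section{Main results}

\subsection{Notations}
Throughout, $M$ is a compact connected oriented manifold of dimension $n$ with non-empty, possibly disconnected, boundary $\Sigma$, and $i\colon\Sigma\to M$ is the inclusion. We fix a metric $h$ on $\Sigma$ and write $\mG(M,h)$ for the set of smooth metrics $g$ on $M$ with $i^*g=h$. The degrees $p,q\ge0$ are always related by
$$p+q=n-2.$$

As in~\cite{K}, $\mC^p(M)$ is the space of closed $p$-forms and $\mH^p(M)$ is the space of harmonic fields, i.e.\ of closed and coclosed forms. Its subspaces $\mH^p_D(M)\simeq H^p(M,\Sigma)$ and $\mH^p_N(M)\simeq H^p(M)$ are defined by the conditions $i^*\omega=0$ and $i_n\omega=0$, where $i_n$ is contraction with the outer unit normal. Cohomology has real coefficients. We write $\lla\cdot,\cdot\rr$ and $\|\cdot\|$ for the $L^2$-product and norm, and we set
$$
B(\xi,\eta)=\int_M\xi\wedge\eta,\qquad R(\eta)=\|i^*\eta\|^2_{L^2(\Sigma)},
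$$
with $B(\xi,\eta)=0$ if the degrees do not add up to $n$. Neither $B$ nor $R$ depends on $g\in\mG(M,h)$. Let $\beta$ be the rank of the pairing $B$ on $H^{p+1}(M,\Sigma)\times H^{q+1}(M,\Sigma)$. Finally, $0<\tl^{(p)}_1\le\tl^{(p)}_2\le\ldots$ are the eigenvalues of the Hodge Laplacian on coexact $p$-forms of $(\Sigma,h)$.

\subsection{Definition and basic properties}
A form $\phi\in\Omega^p(\Sigma)$ has an extension $\hat\phi$ with $\Delta\hat\phi=0$ and $\delta\hat\phi=0$. The harmonic field $d\hat\phi$ is determined by $\phi$, and one sets $\Lambda\phi=i_nd\hat\phi$. We use the following facts from~\cite[Theorem 2.3, Corollary 3.8, Propositions 3.12 and 5.1]{K}.

The kernel of $\Lambda$ is $i^*\mH^p(M)=i^*\mC^p(M)$, and its orthogonal complement $X^p$ equals $i_n\mH^{p+1}(M)$. Thus $X^p$ is the same for all $g\in\mG(M,h)$. It is the sum of the space of coexact forms and a space of harmonic forms, and
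\begin{equation}\label{starX}
*X^p=i^*\mC^{q+1}(M).
\end{equation}
On $X^p$ the operator $\Lambda$ has discrete spectrum $0<\ts^{(p)}_1\le\ts^{(p)}_2\le\ldots$, which is given by the min-max principle for the quadratic form
$$\lla\Lambda\phi,\phi\rr=\min\{\|d\omega\|^2\,|\,i^*\omega=\phi\}.$$

\begin{theorem}[Karpukhin~{\cite[Theorem 2.7]{K}}]\label{ThK}
For all $0\le p\le n-2$ and $m,r\ge1$ one has
\begin{equation}\label{Kineq}
\ts^{(p)}_m\ts^{(q)}_r\le\tl^{(p)}_{m+r+\beta-1}.
\end{equation}
\end{theorem}

In~\cite{K} the $b_p(\Sigma)$ zero eigenvalues of the Laplacian are counted, and the index on the right is $I_p+m+r+b_{q+1}(M)-1$, where $I_p$ is the rank of $H^p(M)\to H^p(\Sigma)$. The two formulations agree, since duality gives $b_{q+1}(M)=I_{q+1}+\beta$ and $I_p+I_{q+1}=b_p(\Sigma)$.

\subsection{Main results}
Outside the middle degree, inequality~\eqref{Kineq} turns out to be optimal for each individual pair $(M,h)$.

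\begin{theorem}\label{ThOff}
Let $1\le p\le n-3$ and $n\ne2p+2$. Then for all $M$, $h$ and $m,r\ge1$,
$$\sup_{g\in\mG(M,h)}\ts^{(p)}_m\ts^{(q)}_r=\tl^{(p)}_{m+r+\beta-1}.$$
\end{theorem}

Now let $n=2p+2$. Put $c_p=1$ for odd $p$ and $c_p=\sqrt{-1}$ for even $p$. The curl operator $D=c_p{*d}$ is self-adjoint on complex coexact $p$-forms of $\Sigma$, and its square is the Laplacian. It has infinitely many eigenvalues of each sign, see~\cite{Bar}. We denote them by
$$\ldots\le-\kappa_2^-\le-\kappa_1^-<0<\kappa_1^+\le\kappa_2^+\le\ldots$$
Here $\Sigma$ is oriented as in Stokes' theorem. Let $\beta^+$ and $\beta^-$ be the positive and negative indices of the Hermitian form $H(\xi,\eta)=c_pB(\bar\eta,\xi)$ on $H^{p+1}(M,\Sigma)\otimes\mathbb C$, so that $\beta^++\beta^-=\beta$. For odd $p$ these are the indices of the intersection form. For even $p$, complex conjugation shows that $\beta^+=\beta^-$ and $\kappa^+_k=\kappa^-_k$. Set
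$$s_k^+=\kappa^+_{k+\beta^-},\qquad s_k^-=\kappa^-_{k+\beta^+},\qquad s_k=\min\{s_k^+,s_k^-\}.$$

\begin{theorem}\label{ThMid}
Let $n=2p+2$ and $g\in\mG(M,h)$. Then for all $k\ge1$ and $1\le m<r$,
\begin{align}
\ts^{(p)}_k&\le s_k,\label{single}\\
\ts^{(p)}_m\ts^{(p)}_r&\le\min\{s_ms_r,\ s^+_ms^-_{r-1},\ s^+_{m+1}s^-_{r-2},\ \ldots,\ s^+_{r-1}s^-_m\}.\label{product}
\end{align}
If $p\ge1$, then in both inequalities the right hand side is the supremum of the left hand side over $\mG(M,h)$.
\end{theorem}

The range of degrees in Theorem~\ref{ThOff} is the largest possible.

\begin{theorem}\label{ThEnd}
Let $n\ge3$ and $p=0$. There exists a pair $(M,h)$ with $\beta=0$ such that
$$\sup_{g\in\mG(M,h)}\ts^{(0)}_{28}\,\ts^{(n-2)}_2<\tl^{(0)}_{29}.$$
\end{theorem}

The assumption $p\ge1$ in Theorem~\ref{ThMid} is also necessary. A surface of genus zero with five boundary circles of length $2\pi$ has $s_1=1$, whereas Kokarev's bound $\ts^{(0)}_1|\Sigma|\le8\pi$ for genus zero~\cite{Kok} gives $\ts_1^{(0)}\le4/5$. We do not compute the supremum for $p=0$.

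The sharpness statements rest on the following formula. We write $\|A\|_1$ for the sum of the singular values of a matrix $A$.

\begin{theorem}\label{ThEnergy}
Let $\xi_1,\ldots,\xi_N$ be smooth closed forms on $M$ with degrees between $2$ and $n-2$, and let $g_0$ be a metric on $M$. Then
$$\inf_{g,\,\alpha_1,\ldots,\alpha_N}\ \sum_{j=1}^N\|\xi_j+d\alpha_j\|^2_{L^2(M,g)}=\big\|\big(B(\xi_j,\xi_l)\big)_{j,l}\big\|_1,$$
where the smooth metric $g$ equals $g_0$ near $\Sigma$ and the smooth forms $\alpha_j$ vanish near $\Sigma$.
\end{theorem}

\subsection{Discussion}
For $n=2p+2$ and $m=r$, inequality~\eqref{Kineq} reads
\begin{equation}\label{Kmid}
\big(\ts^{(p)}_m\big)^2\le\tl^{(p)}_{2m+\beta-1}.
\end{equation}
Inequality~\eqref{single} can be better by an arbitrarily large factor. For example, let $M$ be the connected sum of the $4$-ball and $l$ copies of $\mathbb{CP}^2$, with the unit round metric on the boundary. Then $\sup\ts^{(1)}_1=2$ for all $l$, while the right hand side of~\eqref{Kmid} tends to infinity with $l$.

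For $p\ge1$, Theorem~\ref{ThMid} solves the optimisation problem of~\cite[Section 2.5]{K} on each connected filling of $(\Sigma,h)$. To maximise over fillings as well, one only has to know which pairs $(\beta^+,\beta^-)$ occur. For the round $\mathbb S^3$ all pairs occur, so the supremum of $\ts_k^{(1)}$ over connected fillings with $b_2=b$ is $\kappa^+_{k+\lfloor b/2\rfloor}$.

Conjecture~2 of~\cite{K} states that~\eqref{Kmid} is sharp for all $m$ and $p$, and that this can be seen by gluing equal Euclidean balls. For $p=0$ this is the result of~\cite{GP}. For $p\ge1$ sharpness follows from Theorem~\ref{ThMid}, already on the ball with round boundary, and part (a) below gives the gluing. Conjecture~1 of~\cite{K} states that equality in~\eqref{Kmid} for all $m\le\frac12\binom{2p+2}{p+1}$ characterises the ball. By part (b), this is false even up to diffeomorphism.

\begin{proposition}\label{PropConj}
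Let $n=2p+2$, $p\ge1$ and $m_0\ge1$.
\begin{itemize}
\item[(a)] If $N\binom{2p+2}{p+1}\ge2m_0-1$, then $N$ unit Euclidean balls can be joined near their centres so that the two sides of~\eqref{Kmid} are arbitrarily close for all $m\le m_0$.
\item[(b)] There is a non-contractible Riemannian manifold on which~\eqref{Kmid} is an equality for all $m\le m_0$.
\end{itemize}
\end{proposition}

The closest predecessor of Theorem~\ref{ThEnergy} known to us is due to Scaduto~\cite{Sc}. He showed that on a closed $4k$-manifold the spaces of self-dual harmonic forms are dense among the maximal positive subspaces of $H^{2k}$, by stretching the metric around embedded submanifolds. We need to prescribe arbitrary boundary values, and we argue differently. Our proof combines two classical ideas. One is Hopf's cancellation of oppositely oriented sheets, in the spirit of White's work on least area maps~\cite{W}. The other is the use of laminates to identify null Lagrangians with wedge products, which comes from compensated compactness, cf.~\cite{RRT}. The contrast between $p=0$ and $p\ge1$ is caused by the maximum principle. Camar-Eddine and Seppecher found a similar contrast between conductivity and elasticity~\cite{CS1,CS2}.

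\subsection{Organisation of the paper}
Section~\ref{prelim} contains two basic estimates, and Section~\ref{upper} establishes~\eqref{single} and~\eqref{product}. Theorem~\ref{ThEnergy} is proved in Section~\ref{energy}. In Section~\ref{sharp} we use it to complete the proofs of Theorems~\ref{ThOff} and~\ref{ThMid}. Sections~\ref{end} and~\ref{examples} contain the examples for Theorem~\ref{ThEnd} and Proposition~\ref{PropConj}.

\section{Preliminaries}\label{prelim}

\subsection{Conjugate forms}
The following lemma is the conjugation argument of~\cite{HPS,YY,K} in a form suited to our purposes. It holds for real and for complex forms.

\begin{lemma}\label{conj}
Let $F\subset\mH^{q+1}(M)$ be a subspace of dimension at least $k+\dim\mH^{q+1}_D(M)$ on which $R(\eta)\le s\|\eta\|^2$. Then $\ts^{(p)}_k\le s$.
\end{lemma}
\begin{proof}
Let $\eta\in F$ be orthogonal to $\mH_D^{q+1}(M)$. Then $*\eta$ is a harmonic field orthogonal to $\mH^{p+1}_N(M)$, so $*\eta=d\omega$ by the Hodge--Morrey--Friedrichs decomposition~\cite{Schwarz}. Adding a closed form to $\omega$, we arrange that $\phi=i^*\omega\in X^p$. This determines $\phi$ as a linear function of $\eta$. By Stokes' theorem,
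$$\|\eta\|^2=\Big|\int_Md\omega\wedge\bar\eta\Big|=\Big|\int_\Sigma\phi\wedge i^*\bar\eta\Big|\le\sqrt s\,\|\phi\|\,\|\eta\|.$$
Hence $\eta\mapsto\phi$ is injective and $\|d\omega\|^2\le s\|\phi\|^2$. The forms $\phi$ fill a space of dimension at least $k$, and the min-max principle applies.
\end{proof}

\subsection{Product collars}
Let $\phi_j$ be an orthonormal basis of coexact $p$-forms on $\Sigma$ with $\Delta\phi_j=\lambda_j\phi_j$.

\begin{lemma}\label{collar}
Every $p$-form $\omega$ on the Riemannian product $[0,\ell]\times\Sigma$ with pull-back $\phi$ to $\{0\}\times\Sigma$ satisfies
$$\|d\omega\|^2\ge\sum_j\sqrt{\lambda_j}\,\tanh\big(\ell\sqrt{\lambda_j}\big)\,\lla\phi,\phi_j\rr^2.$$
\end{lemma}
\begin{proof}
Write $\omega=\omega_t+dt\wedge\psi_t$ and $u_j(t)=\lla\omega_t,\phi_j\rr$. Since $\phi_j$ is orthogonal to exact forms,
$$\|d\omega\|^2=\int_0^\ell\big(\|\dot\omega_t-d\psi_t\|^2+\|d\omega_t\|^2\big)\,dt\ge\sum_j\int_0^\ell(\dot u_j^2+\lambda_ju_j^2)\,dt.$$
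For given $u_j(0)$, the last integral is minimised by a multiple of $\cosh(\sqrt{\lambda_j}(\ell-t))$.
\end{proof}

\section{Upper bounds in the middle degree}\label{upper}

In this section $n=2p+2$ and all spaces are complex. We start with a fact from linear algebra.

\begin{lemma}\label{algebra}
Let $F^\pm$ be finite-dimensional Hermitian spaces and let $a^\pm>0$. For $(x,y)\in F=F^+\oplus F^-$ put $H=|x|^2-|y|^2$ and $R_0=a^+|x|^2+a^-|y|^2$. Let $G$ be a positive definite Hermitian form on $F$ with $G\ge\pm H$, and let $\rho_1\le\ldots\le\rho_d$ be the eigenvalues of $R_0$ relative to $G$. Then $\rho_k\rho_{d+1-k}\le a^+a^-$ for all $k\le d_0=\min\dim F^\pm$.
\end{lemma}
\begin{proof}
Diagonalising $H$ with respect to $G$ gives a splitting $F=N^+\oplus N^-$, orthogonal for both forms, with $\pm H>0$ on $N^\pm$. Replace $G$ by the orthogonal sum of $H|_{N^+}$ and $-H|_{N^-}$. This can only decrease $G$, and so can only increase the $\rho_k$.

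The space $N^+$ is the graph of a map $C\colon F^+\to F^-$, and $N^-$ is the graph of $C^*$. The singular value decomposition of $C$ splits $F$ into $d_0$ planes and $d-2d_0$ lines, orthogonally for $H$, $G$ and $R_0$. On each line the eigenvalue is $a^+$ or $a^-$. Each plane has a basis of unit vectors $x\in F^+$, $y\in F^-$, in which $\det G=|\det H|=1$ and $G(x),G(y)\ge1$. So its two eigenvalues have product $a^+a^-$, the smaller is at most $\min a^\pm$, and the larger is at least $\max a^\pm$. Ordering all the eigenvalues gives the claim.
\end{proof}

\begin{proof}[Proof of inequalities~\eqref{single} and~\eqref{product}]
We have $|H(\eta,\eta)|\le\|\eta\|^2$ for every $(p+1)$-form $\eta$. Split $T=\mH^{p+1}_D(M)$ into an $H$-orthogonal sum $T_0\oplus T^+\oplus T^-$, where $T_0$ is the radical and $\pm H>0$ on $T^\pm$. Then $\dim T^\pm=\beta^\pm$. For coexact $\phi,\psi$, Stokes' theorem gives
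$$H(d\hat\phi,d\hat\psi)=\lla D\phi,\psi\rr,\qquad H(d\hat\phi,T)=0,$$
and $R(d\hat\phi+\tau)=\|D\phi\|^2$ for $\tau\in T$.

Let $F_k^\pm\subset\mH^{p+1}(M)$ be spanned by $T^\pm$ and by the fields $d\hat\phi$, where $\phi$ runs over the first $k+\beta^\mp$ eigenforms of $D$ with eigenvalues of sign $\pm$. Then $\dim F_k^\pm=k+\beta$, and on $F_k^\pm$ one has
$$\pm H>0,\qquad R\le\pm s_k^\pm H.$$
Adding an element of $T_0$ changes neither $H$ nor $R$. Therefore $R(\eta)\le s_k^\pm\|\eta\|^2$ on $F_k^\pm\oplus T_0$, a space of dimension $k+\dim T$. Lemma~\ref{conj} yields~\eqref{single}, and with it the bound $s_ms_r$ in~\eqref{product}.

Now let $j,l\ge m$ and $j+l=m+r-1$. The spaces $F^+_j$ and $F^-_l$ are orthogonal for $H$ and for $R$. Apply Lemma~\ref{algebra} to them, with
$$a^+=s_j^+,\qquad a^-=s_l^-,\qquad G(\eta)=\min_{\tau\in T_0}\|\eta+\tau\|^2.$$
Here $d+1=m+r+2\beta$ and $m+\beta\le d_0$, so $\rho_{m+\beta}\rho_{r+\beta}\le s_j^+s_l^-$. Since $R\le R_0$, we have $R(\eta)\le\rho_{k+\beta}\|\eta\|^2$ on the span of $T_0$ and the first $k+\beta$ eigenvectors. Lemma~\ref{conj} gives $\ts_k^{(p)}\le\rho_{k+\beta}$ for $k=m,r$, and~\eqref{product} follows.
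\end{proof}

\section{Proof of Theorem~\ref{ThEnergy}}\label{energy}

Let $a_j=\deg\xi_j$, and note that $n\ge4$. A \emph{system} is an $N$-tuple of smooth closed forms of degrees $a_1,\ldots,a_N$. Operations on tuples are performed componentwise. We write $\xi'\sim\xi$ if $\xi'-\xi=d\alpha$, where $\alpha$ vanishes near $\Sigma$. The matrix $B(\xi)=(B(\xi_j,\xi_l))$ depends only on the equivalence class of $\xi$.

Given a metric, let $X\colon\R^N\to L^2\Omega^*(M)$ send the $j$-th basis vector to $\xi_j$, and let $J$ be the inverse of the Hodge star. Then $J$ is an isometry and
\begin{equation}\label{XJX}
B(\xi)=X^TJX,\qquad\sum_j\|\xi_j\|^2=\|X\|^2_{HS},
\end{equation}
where $HS$ denotes the Hilbert--Schmidt norm. So the infimum in the theorem is at least $\|B(\xi)\|_1$. We have to prove the opposite inequality.

\subsection{The cost of a system}
For a tuple $\xi$ of square integrable forms, let $f(\xi)$ be the density on $M$ whose value at $x$ is the infimum of $\sum_j|\xi_j(x)|^2_g\,dV_g$ over all inner products $g$ on $T_xM$. The \emph{cost} of $\xi$ on a Borel set $A$ is
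$$c(\xi,A)=\int_Af(\xi).$$
It is additive in $A$ and invariant under diffeomorphisms.

\begin{lemma}\label{cost}
One has $c(\xi,A)=\inf_g\int_A\sum_j|\xi_j|_g^2\,dV_g$, where $g$ runs over smooth metrics equal to $g_0$ near $\Sigma$. In particular, $c(\cdot,A)$ is upper semicontinuous in $L^2$.
\end{lemma}
\begin{proof}
The inequality $\le$ is clear. Include $g_0$ in a $C^0$-dense sequence of smooth metrics $g_0,g_1,\ldots$, and let $f_k$ be the energy density of $\xi$ for $g_k$. The integrals $\int_A\min_{k\le K}f_k$ decrease to $c(\xi,A)$. Fix $K$, and partition $M$ into Borel sets $A_0,\ldots,A_K$ so that the minimum equals $f_k$ on $A_k$. Approximate the indicator functions of these sets almost everywhere by smooth partitions of unity $(\chi_k)$ with $\chi_0=1$ near $\Sigma$. The metrics $\sum\chi_kg_k$ are uniformly equivalent to $g_0$. By dominated convergence, the corresponding energies on $A$ tend to $\int_A\min_{k\le K}f_k$. The last statement holds because an infimum of continuous functions is upper semicontinuous.
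\end{proof}

The next lemma says that two pieces of a system that are mirror images of each other can be removed, however far apart they are.

\begin{lemma}\label{cancel}
Let $\xi$ be a system and let $O\subset M\setminus\Sigma$ be open and connected. Let $\iota_\pm\colon K\to O$ be embeddings of a closed ball $K\subset\R^n$ with disjoint images and opposite orientations, such that $\iota_+^*\xi=\iota_-^*\xi$. Then for every $\eps>0$ there is a smooth tuple $\alpha$, compactly supported in $O$, with
$$c(\xi+d\alpha,O)\le c\big(\xi,O\setminus(\iota_+K\cup\iota_-K)\big)+\eps.$$
\end{lemma}
\begin{proof}
Let $\theta$ be the reflection in the hyperplane $\{x_n=0\}$, and let $W=\{x_n\ge0\}$. Place $K$ in the interior of $W$. The map $\iota_+$ on $K$ and the map $\iota_-\circ\theta$ on $\theta K$ have the same orientation. By the disc theorem~\cite[Chapter 8, Section 3]{Hirsch}, they extend to a single embedding $\R^n\to O$. We work in this chart, where $\theta^*\xi=\xi$ on $K\cup\theta K$. Choose a smaller concentric closed ball $P\subset K$ such that the cost of $\xi$ on $(K\setminus P)\cup\theta(K\setminus P)$ is less than $\eps/3$.

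Write $\xi=d\omega$ on $\R^n$. On $K$ the tuple $\omega-\theta^*\omega$ is closed and has positive degrees, so it equals $d\gamma$. Subtract $d(\chi_0\gamma)$ from $\omega$, where $\chi_0$ is supported in the interior of $K$ and equals $1$ near $P$. Now $\theta^*\omega=\omega$ near $P\cup\theta P$, and $\xi$ is unchanged.

Let $I$ be the segment joining the centres of $\theta P$ and $P$. Take a $\theta$-invariant cut-off function $\chi$ equal to $1$ near $I$, supported in the $\delta$-neighbourhood of $I$, with $|d\chi|\le C/\delta$. Then $\|d(\chi\omega)\|^2=O(\delta^{n-3})$. Replace $\omega$ by $(1-\chi)\omega$, and change $\xi$ accordingly. By Lemma~\ref{cost}, for small $\delta$ the cost on $O\setminus(P\cup\theta P)$ grows by less than $\eps/3$. Now $\theta^*\omega=\omega$ on a $\theta$-invariant neighbourhood $U$ of $P\cup I\cup\theta P$.

There is a diffeomorphism $\Phi$, compactly supported in $U$, with $\Phi(W)\subset W\setminus P$. Indeed, take $\chi_1\in C_c^\infty(U)$ with $\chi_1\ge0$ and $\chi_1=1$ on $I$. The flow of $\chi_1\,\partial/\partial x_n$ for time $|I|$ maps $W$ onto a closed subset of $W$ that misses the centre of $P$. A radial diffeomorphism supported near $P$ then pushes this set off $P$. Define
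$$\omega'=\Phi^*\omega\ \text{ on }W,\qquad\omega'=(\theta\Phi\theta)^*\omega\ \text{ on }\theta W.$$
Outside a compact subset of $U$ both expressions equal $\omega$. On $U$ the second equals $\theta^*\Phi^*\omega$. So the two have the same pull-back to $\{x_n=0\}$. Hence the distribution $d\omega'$ is obtained by differentiating on each side, and it is locally bounded. By diffeomorphism invariance,
$$c(d\omega',\R^n)=c(d\omega,\Phi W)+c(d\omega,\theta\Phi W)\le c\big(d\omega,\R^n\setminus(P\cup\theta P)\big).$$
It remains to mollify the compactly supported tuple $\omega'-\omega$. By Lemma~\ref{cost} this can be done at a cost of less than $\eps/3$.
\end{proof}

\subsection{Cells}
Fix a system $\xi$. Let $V=\bigoplus_j\bigwedge^{a_j}(\R^n)^*$ be the space of constant systems on $\R^n$, with its Euclidean norm. For $v\in V$, a \emph{$v$-cell} of a system $\xi'$ is an orientation preserving embedding $\iota$ of a closed Euclidean ball into $M\setminus\Sigma$ such that $\iota^*\xi'=v$. Volumes inside a cell are always measured in these Euclidean coordinates. A subset of volume $t$ in a $v$-cell has cost at most $t|v|^2$.

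Let $\mF$ be the real vector space with basis $\{[v]\}_{v\in V}$ and with the seminorm
$$\Big\|\sum t_v[v]\Big\|=\sum|t_v|\,|v|^2.$$
Let $\mF_+$ be the cone where all $t_v\ge0$. A \emph{configuration} is a system $\xi'\sim\xi$ together with finitely many disjoint cells of $\xi'$. Its \emph{type} is $\sum t_v[v]\in\mF_+$, where $t_v$ is the total volume of its $v$-cells. Its \emph{excess} is the cost of $\xi'$ on the complement of the cells. Let $e(\nu)$ be the infimum of the excess over configurations of type $\nu$. By Lemma~\ref{cost}, the infimum in Theorem~\ref{ThEnergy} is $e(0)$.

\begin{lemma}\label{moves}
Let $\nu,\nu'\in\mF_+$ and $t>0$.
\begin{itemize}
\item[(i)] The function $e$ is finite, and $|e(\nu)-e(\nu')|\le\|\nu-\nu'\|$.
\item[(ii)] If $\theta\in O(n)$ and $\det\theta=-1$, then $e(\nu+t[v]+t[\theta^*v])=e(\nu)$.
\item[(iii)] Let $v_1-v_0=dx_k\wedge w$ for a constant tuple $w$, and let $v=sv_1+(1-s)v_0$ with $0<s<1$. Then $e(\nu+ts[v_1]+t(1-s)[v_0])=e(\nu+t[v])$.
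\end{itemize}
\end{lemma}
\begin{proof}
\emph{Creating a pair.} We first prove $\le$ in (ii). Take a configuration of type $\nu$, with system $\xi'$, and an interior point outside its cells. Cutting off a local primitive in a $\delta$-ball about this point changes $\xi'$ by $O(\delta^{(n-2)/2})$ in $L^2$. So, at an arbitrarily small increase of the excess, we may assume that $\xi'=0$ in a chart $\R^n$ disjoint from the cells.

Take a smooth map from this chart to a round sphere $\mathbb S^n\subset\R^{n+1}$ which sends the open unit ball diffeomorphically onto the complement of a point of the equator, and everything else to that point. Let $\Phi$ be its composition with the orthogonal projection onto the equatorial ball. We choose the radius so that this ball has volume $t+\delta$. Write $v=d\alpha$. As $\alpha$ has positive degrees, $\Phi^*\alpha$ is compactly supported, and so $\xi'+\Phi^*v\sim\xi'$. Over the concentric ball of volume $t$, the map $\Phi$ has two inverse branches of opposite orientations. One is a $v$-cell, and the other, precomposed with $\theta$, is a $\theta^*v$-cell. The rest of the chart has cost at most $2\delta|v|^2$.

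\emph{Proof of (i).} Let $\mu\in\mF_+$. Shrinking or discarding cells gives $e(\nu)\le e(\nu+\mu)+\|\mu\|$. Creating pairs and discarding one cell of each gives $e(\nu+\mu)\le e(\nu)+\|\mu\|$. Since $e(0)$ is finite, so is $e$. Now compare $\nu$ and $\nu'$ with their coefficientwise minimum.

\emph{Proof of (ii).} Take a configuration of type $\nu+t[v]+t[\theta^*v]$. In the $v$-cells choose small congruent cubes with total volume between $t-\delta$ and $t$. Choose equally many cubes of the same size in the $\theta^*v$-cells, all the cubes being disjoint. Pack each cube with a copy of one and the same finite family of disjoint balls, and pack the remaining parts of the cells with further balls. By Vitali's theorem we can do this so as to miss a volume of at most $\delta$. Take all these balls as the new cells.

The cells inside the cubes come in pairs satisfying the hypothesis of Lemma~\ref{cancel}. Remove the pairs one at a time, taking for $O$ the complement in $M\setminus\Sigma$ of all the other remaining cells. This set is connected. In the end the type is within $O(\delta)$ of $\nu$, and the excess has grown by at most $O(\delta)$. By (i), this proves $\ge$ in (ii).

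\emph{Proof of (iii).} Put $\mu=ts[v_1]+t(1-s)[v_0]$ and $\mu'=t[v]$. In the $v$-cells of a configuration of type $\nu+\mu'$ choose balls of total volume $t$. Let $0\le\chi\le1$ be supported inside these balls and equal to $1$ on all but volume $\delta$ of them. Let $u$ be a smooth $1$-periodic function with $|u'|\le1$, such that in each period $u'=1-s$ on an interval of length $s-\delta$ and $u'=-s$ on an interval of length $1-s-\delta$. Add to the system the tuple
$$d\big(\eps\chi\,u(x_k/\eps)\,w\big)=\chi\,u'(x_k/\eps)(v_1-v_0)+\eps u(x_k/\eps)\,d\chi\wedge w.$$
For small $\eps$ the new system is bounded in these balls independently of $\delta$. It equals $v_1$ and $v_0$ on open sets of volumes $ts+O(\delta)$ and $t(1-s)+O(\delta)$. Repacking with balls and using (i), we obtain $e(\nu+\mu)\le e(\nu+\mu')$.

For the converse, let a bar denote the action of a fixed coordinate reflection on $\mF$. By (ii) and by the inequality just proved, applied to the reflected vectors,
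$$e(\nu+\mu')=e(\nu+\mu'+\mu+\bar\mu)\le e(\nu+\mu'+\mu+\bar\mu')=e(\nu+\mu).\qedhere$$
\end{proof}

Let $\mR\subset\mF$ be the linear span of the elements $[v]+[\theta^*v]$ from (ii) and the elements $s[v_1]+(1-s)[v_0]-[v]$ from (iii).

\begin{corollary}\label{distcor}
For every $\nu\in\mF_+$ one has $e(0)\le e(\nu)+\dist(\nu,\mR)$.
\end{corollary}
\begin{proof}
Write $\mu\approx\mu'$ if $e(\nu+\mu)=e(\nu+\mu')$ for all $\nu\in\mF_+$. This equivalence relation on $\mF_+$ respects addition, and $\mu+\bar\mu\approx0$. So the quotient is a group. By (ii) and (iii), elements of $\mF_+$ that are congruent modulo $\mR$ have the same image in this group, and hence the same value of $e$.

Let $\mu\in\nu+\mR$, with positive and negative parts $\mu_\pm$. Then $\nu'=\mu_++\bar\mu_-$ lies in $\mF_+\cap(\nu+\mR)$. By (i), $e(0)\le e(\nu')+\|\nu'\|\le e(\nu)+\|\mu\|$.
\end{proof}

\subsection{End of the proof}
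For $v\in V$ let $B(v)$ be the matrix of the coefficients of $dx_1\wedge\ldots\wedge dx_n$ in the wedge products of pairs of components of $v$. Extend the map $[v]\mapsto B(v)$ linearly to $\mF$.

\begin{lemma}\label{HB}
For every $\nu\in\mF$ one has $\dist(\nu,\mR)\le\|B(\nu)\|_1$.
\end{lemma}
\begin{proof}
Let $\nu=\sum t_v[v]$. By the Hahn--Banach theorem, there is a function $\Psi\colon V\to\R$ whose linear extension to $\mF$ vanishes on $\mR$, with $|\Psi(v)|\le|v|^2$ and $\dist(\nu,\mR)=\sum t_v\Psi(v)$.

Every coordinate direction in $V$ has the form $dx_k\wedge w$. So $\Psi$ is affine in each coordinate separately, and is therefore a polynomial. The bound $|\Psi(v)|\le|v|^2$ forces it to be a quadratic form. Moreover, $\Psi(\theta^*v)=\det\theta\cdot\Psi(v)$ for all $\theta\in O(n)$.

The polar form of $\Psi$ is a sum of bilinear forms $\Psi_{jl}$ on $\bigwedge^{a_j}\times\bigwedge^{a_l}$, each with the same transformation law. Coordinate reflections show that $\Psi_{jl}(dx_I,dx_{I'})=0$ unless the multi-indices $I$ and $I'$ are complementary. Permutations of the coordinates then show that $\Psi_{jl}$ is a constant $A_{jl}$ times the wedge product, where $A_{jl}=0$ unless $a_j+a_l=n$. Thus $\Psi(v)=\tr(A^TB(v))$.

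The polar form has norm at most $1$. Evaluate it on a tuple of multiples of $dx_I$ and a tuple of multiples of $dx_{I'}$, with $I,I'$ complementary and $|I|=a$. We find that the block of $A$ with $a_j=a$, $a_l=n-a$ has operator norm at most $1$. Different blocks occupy different rows and columns, so $A$ has operator norm at most $1$. Hence $\dist(\nu,\mR)=\tr(A^TB(\nu))\le\|B(\nu)\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThEnergy}]
Cover $M$, up to a null set, by finitely many disjoint open sets, each with closure contained in an oriented chart. In these sets choose finitely many disjoint closed coordinate balls of radii at most $\delta$, missing a volume of at most $\delta$. On such a ball, with centre $x$ and radius $\rho$, the Poincar\'e lemma gives $\xi-\xi(x)=d\alpha$ with $|\alpha|\le C\rho^2$. Subtract $d(\chi\alpha)$ from $\xi$, where the cut-off function $\chi$ is supported inside the ball, equals $1$ on the concentric ball of radius $\rho-\rho^2$, and satisfies $|d\chi|\le C\rho^{-2}$.

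The resulting system $\xi'\sim\xi$ is bounded independently of $\delta$. The smaller balls are cells of $\xi'$, and their complement has volume $O(\delta)$. The type $\nu$ of this configuration therefore satisfies $e(\nu)=O(\delta)$ and $B(\nu)=B(\xi')+O(\delta)=B(\xi)+O(\delta)$. By Corollary~\ref{distcor} and Lemma~\ref{HB},
$$e(0)\le e(\nu)+\|B(\nu)\|_1\le\|B(\xi)\|_1+O(\delta).$$
Letting $\delta\to0$ completes the proof.
\end{proof}

We use the theorem through the following consequence.

\begin{corollary}\label{gram}
Suppose that $B(\xi)$ is the direct sum of an orthogonal matrix and a zero matrix. Then for every $\eps>0$ there are a system $\xi'\sim\xi$ and a metric equal to $g_0$ near $\Sigma$ such that $\|\sum t_j\xi_j'\|^2\le(1+\eps)\sum t_j^2$ for all $t\in\R^N$.
\end{corollary}
\begin{proof}
Write $B=B(\xi)$, so that $\|B\|_1=\tr B^TB\le N$. Choose $\xi'$ and the metric so that the corresponding map $X$ in~\eqref{XJX} has $\|X\|^2_{HS}\le\tr B^TB+\delta$. Then
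$$\|JX-XB\|_{HS}^2\le2\|X\|_{HS}^2-2\tr B^TB\le2\delta.$$
Since $X^TX-B^TB=(JX)^T(JX-XB)$, the Gram matrix $X^TX$ has norm at most $1+\sqrt{2\delta(N+\delta)}$.
\end{proof}

\section{Proofs of Theorems~\ref{ThOff} and~\ref{ThMid}}\label{sharp}

In view of Theorem~\ref{ThK} and Section~\ref{upper}, it remains to construct metrics with large eigenvalues. In this section $p,q\ge1$ and all forms are real.

\subsection{Reduction to linear algebra}
Let $Z=\mC^{p+1}(M)+\mC^{q+1}(M)$. This is a direct sum if $p\ne q$ and a single space if $p=q$. The form $B$ is symmetric or skew-symmetric on $Z$. All subspaces below are graded, and a superscript indicates the degree.

Fix an auxiliary metric $g_0\in\mG(M,h)$ that is a product near $\Sigma$, and a number $L>0$. Using $g_0$, define the following finite-dimensional subspaces of $Z$.
\begin{itemize}
\item $T=\mH_D^{p+1}(M)+\mH_D^{q+1}(M)$, and $T'$ is a complement in $T$ to the radical of $B|_T$. It has dimension $\beta$ in each of the degrees $p+1$, $q+1$.
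\item $U$ is spanned by the fields $d\hat\phi$, where $\phi$ is a coexact eigenform of $\Delta$ of degree $p$ or $q$ with eigenvalue at most $L$.
\item $Y$ is mapped by $i^*$ isomorphically onto the space of harmonic forms contained in $i^*Z$.
\end{itemize}
Stokes' theorem gives $B(U,T)=B(U,Y)=0$.

We may also assume that $B(Y,T')=B(Y,Y)=0$. The first condition is achieved by correcting $Y$ with elements of $T'$. For the second, note that $Y\oplus T'$ injects into $H^*(M)$. Indeed, if $y+\tau$ is exact, then $i^*y$ is both exact and harmonic, so $y=0$; and an exact $\tau$ lies in the radical of $B|_T$. By Poincar\'e--Lefschetz duality there is therefore a degree preserving linear map $P\colon Y\to T$ with $B(Py,y')=-\frac12B(y,y')$ and $B(Py,T')=0$. Its image lies in the radical of $B|_T$, so the space $\{y+Py\}$ satisfies both conditions.

Put $F=U\oplus T'$. A \emph{model} is a basis of $F$, consisting of forms of pure degree, in which the matrix of $B$ is orthogonal. Let $G$ be the quadratic form for which this basis is orthonormal. Denote by $\rho^{(p)}_1\le\rho_2^{(p)}\le\ldots$ the non-zero eigenvalues of $R$ relative to $G$ on $F^{q+1}$, and by $\rho_k^{(q)}$ those on $F^{p+1}$.

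\begin{proposition}\label{realise}
Let $0<\eps\le1$ and $L\ge\eps^{-2}$. For every model there is a metric $g\in\mG(M,h)$ such that, for all $k\le\dim U^{p+1}=\dim U^{q+1}$,
$$\frac1{\ts_k^{(p)}}\le\frac{1+\eps}{\rho_k^{(p)}}+5\eps,\qquad\frac1{\ts_k^{(q)}}\le\frac{1+\eps}{\rho_k^{(q)}}+5\eps.$$
\end{proposition}
\begin{proof}
Apply Corollary~\ref{gram} to the model together with a graded basis of $Y$ that is orthonormal for $\eps R$. The resulting metric is a product near $\Sigma$, and we attach the cylinder $[0,\eps]\times\Sigma$ to it. The new manifold is diffeomorphic to $M$ by a map inducing the identity of $\Sigma$, so we obtain $g\in\mG(M,h)$. Extend the forms given by the corollary to the cylinder by pull-back from $\Sigma$. Then for all $\eta\in F$ and $y\in Y$, the form $i^*(\eta+y)$ has a piecewise smooth closed extension $\zeta$ with
\begin{equation}\label{zeta}
\|\zeta\|^2\le(1+\eps)\big(G(\eta)+\eps R(y)\big)+\eps R(\eta+y).
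\end{equation}

By symmetry it suffices to treat the degree $p$. Put $\rho=\rho_k^{(p)}$. Decompose $\phi\in X^p$ as $\phi_0+\phi_1+\phi_2$, where $\phi_0$ is harmonic, and $\phi_1$, $\phi_2$ are the coexact parts with eigenvalues $\le L$ and $>L$ respectively. Then $*\phi_1\in i^*F^{q+1}$, and by~\eqref{starX} we have $*\phi_0=i^*y$ for some $y\in Y$.

Let $E\subset F^{q+1}$ be spanned by the eigenvectors for $\rho_k^{(p)},\rho_{k+1}^{(p)},\ldots$ Then $i^*E$ has codimension $k-1$ in $i^*F^{q+1}$. So after imposing $k-1$ linear conditions on $\phi$, we have $*\phi_1=i^*\eta$ with $G(\eta)\le\|\phi_1\|^2/\rho$. By~\eqref{zeta},
$$\|\zeta\|^2\le\Big(\frac{1+\eps}\rho+3\eps\Big)\|\phi_0+\phi_1\|^2.$$
For any $\omega$ with $i^*\omega=\phi$,
$$\|\phi_0+\phi_1\|^2=\int_\Sigma\phi\wedge i^*\zeta=\int_Md\omega\wedge\zeta\le\|d\omega\|\,\|\zeta\|.$$
Hence $\|\phi_0+\phi_1\|^2\le\big(\frac{1+\eps}\rho+3\eps\big)\|d\omega\|^2$. Lemma~\ref{collar}, applied on the cylinder, gives $\|\phi_2\|^2\le\frac\eps{\tanh1}\|d\omega\|^2\le2\eps\|d\omega\|^2$. Adding the two estimates and using the min-max principle proves the claim.
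\end{proof}

\subsection{Choice of the model}
The space $F$ splits into blocks, orthogonal for $B$ and $R$. Each block has a basis in which $R$ is a multiple of the identity, and we call this multiple its \emph{weight}.

If $p\ne q$, or if $p=q$ is even, the coexact eigenforms can be arranged in orthonormal pairs $\phi,\psi$ of degrees $p,q$ with eigenvalue $\lambda$ and $d\psi=\sqrt\lambda\,{*\phi}$. In the second case this is because $\lambda^{-1/2}{*d}$ is an orthogonal complex structure on the eigenspace. The forms $x=\lambda^{-1/4}d\hat\phi$ and $y=\lambda^{-1/4}d\hat\psi$ span a block of weight $\sqrt\lambda$ with $B(x,y)=1$. The space $T'$ is a sum of blocks of weight $0$ with $B(x,y)=1$. There are $\beta$ of them if $p\ne q$, and $\beta/2$ if $p=q$.

If $p=q$ is odd, the blocks are lines spanned by forms $x$ with $B(x,x)=\pm1$. An eigenform of $D$ with eigenvalue $\pm\kappa_j^\pm$ gives a line of sign $\pm$ and weight $\kappa_j^\pm$. The space $T'$ gives $\beta^\pm$ lines of sign $\pm$ and weight $0$.

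These bases together form a model. We modify it using the matrices
$$C_t=\begin{pmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{pmatrix}.$$
The matrix $C_t\,\mathrm{diag}(w,w')\,C_t$ has determinant $ww'$ and trace $(w+w')\cosh2t$. So if the weights $w,w'$ are not both zero, its eigenvalues can be made equal to
\begin{equation}\label{pair}
z\ \text{ and }\ ww'/z,\qquad\text{for any } z\ge\max\{w,w'\}.
\end{equation}
The following \emph{couplings} preserve the matrix of $B$.
\begin{itemize}
\item For two lines of opposite signs, apply $C_t$ to $(x,x')$. This produces the eigenvalues~\eqref{pair}.
\item For two planar blocks, apply $C_t$ to $(x,x')$ and $C_{-t}$ to $(y,y')$. This produces~\eqref{pair} on the span of $x,x'$, and again on the span of $y,y'$.
\item If $p=q$ is even, couple a block with itself by applying $C_t$ to $(x,y)$. This produces~\eqref{pair} with $w'=w$.
\end{itemize}
If $w'=0$, the only non-zero number in~\eqref{pair} is $z$, which is as large as we wish. Below we take $L\ge\eps^{-2}$ so large that all the blocks and eigenvalues mentioned are present.

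\begin{proof}[Proof of Theorem~\ref{ThOff}]
Put $s=(\tl^{(p)}_{m+r+\beta-1})^{1/2}$ and order the blocks of positive weight by weight. Couple the first $\beta$ of them with the blocks of weight zero, taking $z\ge s$. In the next $m-1$ blocks replace $(x,y)$ by $(tx,y/t)$, and in the following $r-1$ blocks by $(x/t,ty)$, with $t$ large. All remaining blocks have weight at least $s$.

Now at most $m-1$ non-zero eigenvalues on $F^{q+1}$, and at most $r-1$ on $F^{p+1}$, are less than $s$. So $\rho_m^{(p)}\ge s$ and $\rho_r^{(q)}\ge s$. Apply Proposition~\ref{realise} and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem~\ref{ThMid}]
Let $m\le r$. Let $S$ be the right hand side of~\eqref{product} if $m<r$, and let $S=s_m^2$ if $m=r$. Put $s'=S/s_m$, so that $s_m\le s'\le s_r$. By Proposition~\ref{realise} it is enough to find a model with $\rho^{(p)}_m\ge s_m$ and $\rho^{(p)}_r\ge s'$.

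Let $p$ be odd. Couple the $\beta^\mp$ lines of sign $\mp$ and weight zero with the first $\beta^\mp$ lines of sign $\pm$ and positive weight, taking $z\ge s'$. The uncoupled lines of sign $\pm$ then have weights $s_1^\pm,s_2^\pm,\ldots$

For each $j<m$ couple the lines of weights $s_j^+$ and $s_j^-$, again with $z\ge s'$. For each $m\le j<r$ couple the lines of weights $w=s_j^+$ and $w'=s^-_{m+r-1-j}$, with $z=\max\{w,w',s'\}$. Since $w,w'\ge s_m$ and $ww'\ge s_ms'$, we have $ww'/z\ge s_m$. All other lines have weight at least $s_r\ge s'$. Thus at most $m-1$ non-zero eigenvalues are less than $s_m$, and at most $r-1$ are less than $s'$, as required.

Let $p$ be even. Couple the $\beta/2$ blocks of weight zero with the first $\beta/2$ blocks of positive weight. The uncoupled blocks have weights $s_j=s_j^\pm$. Couple the $j$-th of them with itself if $j<m$, and with the $(m+r-1-j)$-th if $m\le j<r$. This is consistent because $j\mapsto m+r-1-j$ is an involution. With the same values of $z$, the count of eigenvalues is the same as for odd $p$.
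\end{proof}

\section{Proof of Theorem~\ref{ThEnd}}\label{end}

We find an obstruction on a finite graph and transplant it to a manifold with thin necks, in the manner of Colin de Verdi\`ere~\cite{CdV}.

The Hoffman--Singleton graph~\cite{HS} is $7$-regular, has $50$ vertices and contains no triangles. Its adjacency eigenvalues are $7,2,-3$, with multiplicities $1,28,21$. We write $j\sim l$ for adjacent vertices, and we identify quadratic forms on $\R^{50}$ with symmetric matrices. Let $L(c)$ be the sum of $(c_j-c_l)^2$ over the edges. The orthogonal complement $E$ of the constants splits into eigenspaces of $L$ as $E_5\oplus E_{10}$, with dimensions $28$ and $21$. Vectors $w\in E_5$ satisfy
\begin{equation}\label{adj}
\sum_{l\sim j}w_l=2w_j\qquad\text{for all }j.
\end{equation}
Call a form $Q$ \emph{Markov} if $Q(c)=\sum q_{jl}(c_j-c_l)^2$ with all $q_{jl}\ge0$. Let $\alpha(Q)$ be its $28$-th eigenvalue on $E$. If $Q$ is positive definite on $E$, let $\gamma(Q)$ be the second eigenvalue of $L$ relative to $Q$ on $E$.

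\begin{lemma}\label{graph}
There is $C_0<10$ such that $\alpha(Q)\gamma(Q)\le C_0$ for all Markov forms $Q$ that are positive definite on $E$.
\end{lemma}
\begin{proof}
Suppose not. After scaling, there are Markov forms $Q_k$ with $\gamma(Q_k)=1$ and $\liminf\alpha(Q_k)\ge10$. Then $Q_k\le L$ on a hyperplane $V_k\subset E$, and we may assume that $V_k\to V$. Also $Q_k\ge10-o(1)$ on a subspace of $E$ of dimension $22$. So $L\ge10-o(1)$ on a $21$-dimensional subspace of $V_k$, and therefore $E_{10}\subset V$.

If the $Q_k$ were unbounded, a limit of $Q_k/\|Q_k\|$ would be a non-zero Markov form vanishing on $V$. Then $c_j=c_l$ on $E_{10}$ for some $j\ne l$, i.e.\ the difference of two basis vectors would lie in $E_5$. This contradicts~\eqref{adj}. So a subsequence converges to a Markov form $Q$, with $Q\le L$ on $V$ and $\alpha(Q)\ge10$.

Let $W$ be the sum of the eigenspaces of $Q$ with eigenvalues at least $10$. The space $V\cap W$ has dimension at least $21$, and on it $10\le Q\le L\le10$. Hence $V\cap W=E_{10}$, and $Qc=10c$ for $c\in E_{10}$. The matrix $S=Q-L$ thus annihilates $E_{10}$ and the constants, so its rows lie in $E_5$. It has at most one positive eigenvalue because $S\le0$ on $V$, and at least one because $\alpha(L)=5$. So $S=ww^T-P$, where $P\ge0$ and $w\ne0$ belongs to the range of $S$. In particular $w\in E_5$.

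The $j$-th row of $S$ has zero sum and satisfies~\eqref{adj}, which gives
$$3S_{jj}=-\sum_{l\ne j,\ l\not\sim j}S_{jl}.$$
In this sum $S_{jl}=Q_{jl}\le0$, so $S_{jj}\ge0$. If $S_{jj}=0$, the row is supported on the neighbours of $j$. These are pairwise non-adjacent, so the row vanishes by~\eqref{adj}, and $w_j=0$.

Consequently, if $w_j,w_l>0$ and $j\ne l$, then $|P_{jl}|\le\sqrt{P_{jj}P_{ll}}<w_jw_l$. So $S_{jl}>0$, which forces $j\sim l$. As there are no triangles, $w$ has at most two positive entries. It has at least one, since its entries sum to zero. At the largest entry,~\eqref{adj} gives $2w_j\le w_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThEnd}]
Let $M$ be the oriented $n$-dimensional handlebody with a $0$-handle for each vertex and a $1$-handle for each edge. Then $H^1(M,\Sigma)\simeq H_{n-1}(M)=0$, so $\beta=0$. The boundary consists of $50$ spheres with holes $A_j$, joined by necks $[0,1]\times\mathbb S^{n-2}$.

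Let $h_0$ be a metric of unit volume on $\mathbb S^{n-2}$. Fix on each $A_j$ a metric of unit volume equal to $dt^2+h_0$ near $\partial A_j$. Extend it to a metric $h_\eps$ on $\Sigma$ by $dt^2+f(t)^{2/(n-2)}h_0$ on the necks, where $\eps\le f\le1$, $f=1$ near $t=0,1$, and $f=\eps$ on $[\eps^2,1-\eps^2]$.

For a function $\phi$ on $\Sigma$, let $c_j$ be its mean over $A_j$. By the Poincar\'e and trace inequalities on $A_j$, we have $\|\phi-c_j\|_{L^2(A_j)}+\|\phi-c_j\|_{L^2(\partial A_j)}\le C\|d\phi\|$, with $C$ independent of $\eps$. Integrating $\partial_t\phi$ along the necks, and using $f\ge\eps$ and $\int f\le3\eps$, we get
$$\sqrt{\eps L(c)}\le(1+C\sqrt\eps)\|d\phi\|,\qquad\|\phi\|^2\le(1+C\eps)|c|^2+C\|d\phi\|^2.$$
The requirement $c\in E_{10}$ imposes $29$ linear conditions on $\phi$. Hence
\begin{equation}\label{l29}
\tl^{(0)}_{29}\ge(10-o(1))\,\eps\qquad\text{as }\eps\to0.
\end{equation}

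Now let $g\in\mG(M,h_\eps)$, and put
$$Q(c)=\min\{\|du\|^2\,|\,u\in H^1(M),\ u=c_j\text{ on }A_j\text{ for all }j\}.$$
This form vanishes exactly on the constants. Replacing $u$ by $|u|$ shows that its off-diagonal entries are non-positive, so it is Markov. The minimisers satisfy $\|u\|_{L^2(\Sigma)}^2\ge|c|^2$, and using them as test functions gives $\ts_{28}^{(0)}\le\alpha(Q)$.

Next, extend $c$ to a smooth function $\phi_c$ on $\Sigma$, depending linearly on $c$, by interpolating along each neck with a fixed profile of slope at most $1+\eps$. Then
$$R(d\hat\phi_c)\le(1+o(1))\,\eps L(c),\qquad\|d\hat\phi_c\|^2\ge Q(c),$$
where $o(1)$ does not depend on $g$. Since $\mH_D^1(M)=0$, Lemma~\ref{conj} gives $\ts_2^{(n-2)}\le(1+o(1))\,\eps\gamma(Q)$. By Lemma~\ref{graph},
$$\sup_{g\in\mG(M,h_\eps)}\ts^{(0)}_{28}\,\ts_2^{(n-2)}\le(C_0+o(1))\,\eps.$$
Comparison with~\eqref{l29} proves the theorem for small $\eps$.
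\end{proof}

\section{Glued balls and products with a disc}\label{examples}

In this section we prove Proposition~\ref{PropConj}.

(a) Remove the concentric ball of radius $\eps$ from each of $N$ unit balls. Attach the resulting annuli to a sphere with $N$ holes, and extend the metric arbitrarily. The boundary consists of $N$ unit spheres $\mathbb S^{2p+1}$, every form in $X^p$ is coexact, and $\beta=0$. The lowest coexact eigenvalue of $\Sigma$ is $(p+1)^2$, with multiplicity $N\binom{2p+2}{p+1}$, see~\cite[Section 8]{K}. So the right hand side of~\eqref{Kmid} is $(p+1)^2$ for $m\le m_0$.

Each annulus is conformal to a cylinder of length $\log(1/\eps)$, and $\|d\omega\|$ is conformally invariant in this degree. By Lemma~\ref{collar},
$$\ts_m^{(p)}\ge\ts^{(p)}_1\ge(p+1)\tanh\big((p+1)\log(1/\eps)\big),$$
which tends to $p+1$ as $\eps\to0$.

(b) Let $M=\mathbb D\times N$, where $\mathbb D$ is the unit disc and $N$ is now a closed connected oriented $2p$-manifold with $b_p(N)\ge m_0$. Let $\mu$ be the least non-zero eigenvalue of the Hodge Laplacian of $N$ over all degrees. By scaling $N$ we can make $\mu$ as large as we wish. The map $H^*(M)\to H^*(\Sigma)$ is injective, so $\beta=0$.

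Let $\Pi$ be the orthogonal projection onto forms that are harmonic along $N$. It is defined on $M$ and on $\Sigma=\mathbb S^1\times N$, and it commutes with $d$, $\delta$ and $i^*$. Let $\alpha_j$ be an orthonormal basis of harmonic $p$-forms on $N$. The coexact $p$-forms on $\Sigma$ in the range of $\Pi$ are the sums $\sum f_j(\vartheta)\alpha_j$ with $f_j$ of mean zero. On the kernel of $\Pi$ one has $\Delta\ge\mu$. So for $\mu>1$ we get $\tl_k^{(p)}=1$ for all $k\le2b_p(N)$. In view of~\eqref{Kmid}, it suffices to prove that $\ts_1^{(p)}\ge1$.

Let $\phi\in X^p$ and $i^*\omega=\phi$. Then $\Pi\phi=\sum f_j\alpha_j+d\vartheta\wedge\alpha'$, where the $f_j$ have mean zero and $\alpha'$ is a harmonic $(p-1)$-form on $N$. The first non-zero Steklov eigenvalue of $\mathbb D$ is $1$. By Stokes' theorem and the Cauchy--Schwarz inequality, a $1$-form $\gamma$ on $\mathbb D$ with boundary value $d\vartheta$ has $\|d\gamma\|^2\ge4\pi=2\|d\vartheta\|^2$. Expanding $\Pi\omega$ in harmonic forms of $N$, we conclude that $\|d\Pi\omega\|\ge\|\Pi\phi\|$.

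The form $(1-\Pi)\phi$ is coexact and involves only eigenvalues at least $\mu$. The set $\{\frac12\le|z|\le1\}\times N$ is $2$-bi-Lipschitz to $[0,\frac12]\times\Sigma$. So Lemma~\ref{collar} gives
$$\|d(1-\Pi)\omega\|^2\ge c\sqrt\mu\,\tanh(\sqrt\mu/2)\,\|(1-\Pi)\phi\|^2,$$
with $c>0$ depending only on $n$. For large $\mu$ the coefficient exceeds $1$. Adding the two estimates gives $\|d\omega\|^2\ge\|\phi\|^2$, as required.\qed

\end{document}
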